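\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\LR}{\widehat{pLRT}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{How many projections can PROFIT use?\\ Null distributions for non-Gaussian longitudinal functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
PROFIT tests whether the mean of longitudinal functional data changes over time. It projects the curves on estimated eigenfunctions and applies a pseudo-likelihood ratio test to each projection. Its null distribution is known for Gaussian errors, a fixed number of projections, and one projection at a time. We remove these three restrictions. With $n$ subjects, the usual null distribution is valid for the $k$th projection whenever the relative rank of the $k$th eigenvalue is $o(\sqrt n)$. For polynomially and exponentially decaying eigenvalues this means $k\log k=o(\sqrt n)$ and $k=o(\sqrt n)$, and we prove that both conditions are necessary. The Bonferroni test keeps its level to within a logarithmic factor of this boundary. We also settle the conjectured null distribution of the summed statistic. We show that it is false in general, characterize when it holds, and give a valid calibration.
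\end{abstract}

\noindent Longitudinal functional data analysis; Functional principal components; Likelihood ratio test; Relative rank; Multiple testing.

\section{Introduction}

Many longitudinal studies record a whole curve at each visit, such as a daily activity profile or a diffusion measurement along a brain tract. Curves from the same subject are dependent, and each subject has only a few visits. A basic question is whether the mean curve $\mu(t)$ at visit time $t$ changes during the study. The null hypothesis is
\[
H_0:\ \mu(t)\text{ does not depend on }t .
\]

Koner, Park and Staicu (2021), hereafter KPS, proposed the test PROFIT for this problem. It projects the curves on $K$ estimated eigenfunctions of the marginal covariance (Park and Staicu, 2015; Chen et al., 2017). It then applies to each projection the pseudo-likelihood ratio test of Staicu et al.\ (2014), which builds on Crainiceanu and Ruppert (2004). The main theorem of KPS, their Theorem 2, gives the null limit of each single statistic. It assumes Gaussian errors, fixed $K$, uniformly consistent eigenfunctions, and a high-level condition on the inverse of the estimated covariance. KPS also conjecture a limit for the sum of the $K$ statistics. Their simulations show that additional projections can greatly increase power, so it matters how large $K$ may be.

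Related work does not answer this question. The two-sample theory of Koner and Luo (2023) holds the truncation fixed. Fremdt et al.\ (2014) let it grow in change-point and two-sample problems, under conditions that allow at most logarithmically many projections when the eigenvalues decay exponentially. Lin and Lin (2021) study a bootstrap test with a growing truncation in functional linear models. For the present model, Patilea and Saidi (2026) test $H_0$ by a $U$-statistic that does not project on estimated eigenfunctions. The closest technical work is the relative perturbation theory of Jirak and Wahl (2023) and Wahl (2019), which concerns the empirical eigenvalues and eigenprojections themselves. We take from it the relative rank and a weighted perturbation bound.

In this paper we approximate all $K$ statistics simultaneously, under moment conditions and with $K$ allowed to grow. For fixed $K$, essentially two moments and $L^2$ consistency of the directions suffice. For empirical eigenfunctions of growing index, the null distribution holds as long as the relative rank is $o(\sqrt n)$. One might hope that consistency of the eigenfunctions is always enough. We show that it is not: at relative rank of order $\sqrt n$ the test can fail with bounded errors and consistent eigenfunctions. Finally, the joint limit resolves the conjecture of KPS.

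Section 2 describes the model and the test, Section 3 states the results, and Section 4 discusses what remains open. The assumptions are collected in the Appendix, and all proofs are in the Supplementary material.

\section{Problem formulation and model framework}

\subsection{Model framework}

Subject $i=1,\dots,n$ is seen at times $T_i=(T_{i1},\dots,T_{im_i})$ in $[0,1]$, fixed or random, and
\[
Y_{ij}=\mu(T_{ij})+\epsilon_{ij},\qquad \E(\epsilon_{ij}\mid T_i)=0,\qquad N=\textstyle\sum_i m_i .
\]
The curves lie in a real separable Hilbert space $\mathcal H$. For curves recorded on a grid $s_1,\dots,s_R$, take $\mathcal H=\mathbb R^R$ with $\ip xy=R^{-1}\sum_rx_ry_r$. Inner products are then exactly the Riemann sums of KPS. The space and the law of the data may depend on $n$, but the constants $c,C>0$ do not. We write $(x\otimes y)v=\ip yv x$.

Let $J$ be a nonrandom set of $K$ indices, usually $\{1,\dots,K\}$, and put $\ell=1+\log K$. For $k\in J$, the estimated direction $\wh\phi_k$ has a nonrandom target $\phi_k$ and a nonrandom scale $\lambda_k>0$. The quasi projections and the standardized errors are
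\[
W_{k,ij}=\ip{Y_{ij}}{\wh\phi_k},\qquad e_{k,ij}=\ip{\epsilon_{ij}}{\phi_k}/\sqrt{\lambda_k}.
\]
Dropping $j$, or $i$ and $j$, denotes the stacked vector.

\subsection{Testing framework under the projected model}

Fix $Q\ge1$ distinct knots $\kappa_q\in(0,1)$. Let $b(t)=(1,t,(t-\kappa_1)_+,\dots,(t-\kappa_Q)_+)^\top$, and let $B_i$ have rows $b(T_{ij})^\top$. The working covariance of $W_{k,i}$ is
\[
\wh\Sigma_{k,i}=\lambda_kV_i(\wh\theta_k),\qquad [V_i(\theta)]_{jj'}=\ip{\theta}{f_{ijj'}},
\]
where $\theta$ lies in a separable Hilbert space $\Theta$, and $f_{ijj'}=f_{ij'j}\in\Theta$ is a function of $T_i$. This includes the model $\gamma(T_{ij},T_{ij'})+\sigma^21(j=j')$, with $\gamma$ a spline surface or a symmetric element of a reproducing kernel Hilbert space with bounded kernel. The factor $\lambda_k$ is only a normalization and need not be known.

Whiten $W_{k,i}$ and $B_i$ by $\wh\Sigma_{k,i}^{-1/2}$, and stack them as $W^*$ and $[X^*\mid Z^*]$, where $X^*$ has two columns. With $H_\lambda=\Id+\lambda Z^*Z^{*\top}$, the pseudo-likelihood is
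\[
2\log L(\beta,\lambda)=-\log\det H_\lambda-(W^*-X^*\beta)^\top H_\lambda^{-1}(W^*-X^*\beta).
\]
The statistic $\LR_k$ is its supremum over $\beta$ and $\lambda\ge0$, minus its supremum with zero slope and $\lambda=0$. Lemma 3 shows that
\[
\LR_k=F\Big(\sum_iB_i^\top\wh\Sigma_{k,i}^{-1}B_i,\ \sum_iB_i^\top\wh\Sigma_{k,i}^{-1}W_{k,i}\Big),
\]
where, with $P=\operatorname{diag}(0,0,\Id_Q)$ and $\I^{zz}$ the lower right $Q\times Q$ block of $\I$,
\begin{equation}\label{F}
F(\I,U)=\sup_{\lambda>0}\big\{U^\top(\I+P/\lambda)^{-1}U-\log\det(\Id+\lambda\I^{zz})\big\}-U_1^2/\I_{11}.
\end{equation}
Let $\xi_q$ be the eigenvalues of $\I^{zz}$, and $\zeta_q$ those of the Schur complement of the leading $2\times2$ block of $\I$. For $z=(z_0,\dots,z_Q)$ define
\begin{equation}\label{Psi}
\Psi_\I(z)=z_0^2+\sup_{\lambda\ge0}\sum_{q=1}^Q\Big\{\frac{\lambda\zeta_q}{1+\lambda\zeta_q}z_q^2-\log(1+\lambda\xi_q)\Big\}.
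\end{equation}
The null distribution of KPS has survival function $G_\I(x)=\Pr\{\Psi_\I(Z)>x\}$, with $Z$ standard normal. The p-value $\wh p_k$ is $G_\I(\LR_k)$, evaluated at $\I=\sum_iB_i^\top\wh\Sigma_{k,i}^{-1}B_i$. PROFIT rejects $H_0$ when $\min_{k\in J}\wh p_k\le\alpha/K$.

\section{Null distribution of PROFIT}

\subsection{Data-driven orthogonal basis}

Let $\Xi=N^{-1}\sum_{i,j}\E(\epsilon_{ij}\otimes\epsilon_{ij})$ be the marginal covariance, including any measurement error. In this subsection $\lambda_1\ge\lambda_2\ge\cdots$ are its positive eigenvalues and $\phi_l$ its eigenfunctions. For a simple eigenvalue $\lambda_k$, put $g_k=\min\{\lambda_k,\min_{l\ne k}|\lambda_l-\lambda_k|\}$ and
\[
w_{kk}=\frac{\lambda_k}{g_k},\qquad w_{kl}=\frac{\lambda_l}{|\lambda_l-\lambda_k|}\ \ (l\neq k),\qquad r_k=\sum_lw_{kl},\qquad r_J=\max_{k\in J}r_k .
\]
The number $r_k$ is the relative rank of Jirak and Wahl (2023). Since $w_{kl}\ge1$ for $l\le k$, we have $r_J\ge K$.

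We remove the mean by an $N\times N$ smoother $A$ acting across visits, for example a penalized spline in $t$; see (A3). With $\widetilde Y=(\Id-A)Y$, let $(\wh\lambda_k,\wh\phi_k)$ be the ordered eigenpairs of
\[
\wh\Xi=N^{-1}\sum_{i,j}\widetilde Y_{ij}\otimes\widetilde Y_{ij}.
\]
Projecting the curves first on a nonrandom spline space in $s$ amounts to replacing $\mathcal H$ by that space.

Under $H_0$, the difference $\wh\phi_k-\phi_k$ enters the test through its inner products with the errors. We therefore write
\begin{equation}\label{dir}
\wh\phi_k-\phi_k=\sqrt{\lambda_k}\,D_k\wh v_k,\qquad v_n=\max_{k\in J}\|\wh v_k\|,
\end{equation}
where the nonrandom operator $D_k$ is such that $D_k\epsilon_{ij}$ has bounded moments. Assumption (A5) asks that $v_n=o_p(1/\ell)$.

\begin{theorem}\label{t1}
Assume $H_0$ and (A1)--(A3). If $r_J\,\ell^{3/2}=o(\sqrt n)$, then the empirical eigenfunctions satisfy (A4) and (A5), with $v_n=O_p(r_J\sqrt{\ell/n})$.
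\end{theorem}

The uniform rate in Theorem 1 of KPS can also be improved, whether or not $H_0$ holds. That rate is $\sqrt{\log n/n}+\alpha_n$, where $\alpha_n$ is the uniform error of the mean estimator $\wh\mu$.

\begin{proposition}\label{p1}
Consider data on a grid with $R\le n^C$. Assume (A1) and $\E(\max_{j,r}|\epsilon_{ij}(s_r)|^p\mid T_i)\le C$ for some $p>4$. Let $\widetilde\Xi(s_r,s_{r'})$ be the sum of the products of the residuals $Y_{ij}-\wh\mu(T_{ij})$ at $s_r$ and $s_{r'}$, with nonrandom subject weights $0\le\pi_i\le C/n$. Let $\widetilde\Xi^\circ$ be the same sum with $\wh\mu=\mu$. Let $\beta_n$ be $\alpha_n$ plus the largest total variation in $t$ of $\wh\mu-\mu$ over the grid. Then
\[
\max_{r,r'}|\widetilde\Xi-\widetilde\Xi^\circ|(s_r,s_{r'})=O\big(\alpha_n^2+\beta_n\sqrt{\log n/n}\big)\quad\text{a.s.}
\]
\end{proposition}

Any linear smoother whose weights have bounded absolute sum inherits this bound. When $\beta_n=O(1)$, the term $\alpha_n$ may thus be replaced by $\alpha_n^2$, and sparse visits do not slow the rate once $\alpha_n=O(n^{-1/4})$. Hall and Carroll (1989) found such a second-order effect for variance functions. Berger and Holzmann (2024) treat synchronous designs, where the mean cancels exactly.

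\subsection{Pseudo-likelihood ratio test using the quasi projections}

The next theorem applies to any estimated directions. Define
\[
\I_k=\frac1n\sum_i\E\{B_i^\top V_i(\theta_k)^{-1}B_i\},\qquad U_k=\frac1{\sqrt n}\sum_iB_i^\top V_i(\theta_k)^{-1}e_{k,i},
\]
where $\theta_k$ is the target of $\wh\theta_k$ in (A6). Each $U_k$ is a sum of independent centered vectors.

\begin{theorem}\label{t2}
Assume $H_0$, (A1) and (A4)--(A6).
\begin{enumerate}
\item[(a)] $\max_{k\in J}|\LR_k-F(\I_k,U_k)|\to0$ in probability.
\item[(b)] If the covariance model is correct, as in (A7), then
\begin{gather}
\max_{k\in J}\sup_x\big|\Pr(\LR_k>x)-G_{\I_k}(x)\big|\to0,\label{marg}\\
\limsup_{n\to\infty}\Pr\Big(\min_{k\in J}\wh p_k\le\alpha/K\Big)\le\alpha\quad\text{for every }\alpha\in(0,1).\label{fwer}
\end{gather}
\item[(c)] If $J$ is fixed, $\I_k\to\I_k^\infty$ and $\Cov\{(U_k)_{k\in J}\}\to\Omega$, then $(\LR_k)_{k\in J}$ converges in distribution to $(F(\I_k^\infty,U_k^\infty))_{k\in J}$, where $(U_k^\infty)_{k\in J}\sim N(0,\Omega)$.
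\end{enumerate}
\end{theorem}

For fixed $K$ take $\lambda_k=1$ and $D_k=\Id$. The accuracy required by (A5) is then just $\|\wh\phi_k-\phi_k\|\to0$ in probability. So (\ref{marg}) gives the conclusion of Theorem 2 of KPS without Gaussianity, with $L^2$ in place of uniform consistency, and with no condition on $R$.

Their condition (C2) on the inverse covariance is replaced by the consistency assumption (A6). We do not claim that either implies the other, but (A6) can be verified directly. With residuals $R_k=(\Id-A)W_k$, let $\wh\Sigma_{k,i}=V_i(\wh\vartheta_k)$, where $\wh\vartheta_k=\lambda_k\wh\theta_k$ minimizes
\begin{equation}\label{ls}
\frac1n\sum_{i,j,j'}\big(R_{k,ij}R_{k,ij'}-\ip\vartheta{f_{ijj'}}\big)^2+\tau_n\|\vartheta\|^2 .
\end{equation}
Put $\mathcal G=n^{-1}\sum_{i,j,j'}\E(f_{ijj'}\otimes f_{ijj'})$.

\begin{proposition}\label{p2}
Assume $H_0$, (A1), (A3)--(A5) with third moments, (A6)(i) and (A7). Then (A6)(ii) holds in each of the following cases.
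\begin{enumerate}
\item[(a)] $\Theta$ has fixed finite dimension, $\mathcal G\ge c\Id$ and $\tau_n=0$.
\item[(b)] $K$ is bounded, $\mathcal G$ does not depend on $n$, the $\theta_k$ lie in a fixed compact subset of the closure of its range, $\tau_n\to0$, and $n^{-1/6}+v_n=o_p(\tau_n)$.
\end{enumerate}
\end{proposition}

\subsection{The admissible number of projections}

Taking $J=\{k\}$ in Theorems \ref{t1} and \ref{t2} justifies the $k$th test when $r_k=o(\sqrt n)$. We now show that this boundary is real.

Take a summable spectrum $(\lambda_l)$, orthonormal $\phi_l$, and a simple eigenvalue $\lambda_k$. All of these, including $k$, may depend on $n$. Give each subject $m$ independent visits, so that $N=mn$. At each visit draw $T$ uniformly on $[0,1]$ and independent fair signs $\omega_l$, and set
\begin{equation}\label{bad}
\epsilon=\sum_l\sqrt{\lambda_l}\,e_l\phi_l,\qquad e_l=\omega_l\{1+s_lh(T)\omega_k\}^{1/2},
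\end{equation}
where $h(t)=\operatorname{sign}(t-\frac12)$, $s_l=\operatorname{sign}(\lambda_k-\lambda_l)$ and $s_k=0$. The scores are bounded by $\sqrt2$. Given $T$, they are centered and uncorrelated with unit variance. Hence the scalar covariance model $V_i(\theta)=\theta\Id$ is correct, and (\ref{ls}) with $\tau_n=0$ gives $\wh\Sigma_{k,i}=\wh\lambda_k\Id$. Put $\I_0=\int_0^1bb^\top$, $\nu=\int_0^1bh$, $w^*=\max_lw_{kl}$ and $\rho_n=r_k/\sqrt N$.

\begin{theorem}\label{t3}
Assume $H_0$, (A3) and model (\ref{bad}), with $\liminf\rho_n>0$ and $r_k^3w^*=o(n^2)$. Then $\wh\lambda_k/\lambda_k\to1$ and, up to sign, $\|\wh\phi_k-\phi_k\|\to0$ in probability. Nevertheless, the following hold.
\begin{enumerate}
\item[(a)] If $\rho_n\to\rho<\infty$, then $\LR_k$ converges in distribution to $F(\I_0,U+\rho\nu)$, where $U\sim N(0,\I_0)$. Moreover $\lim\Pr(\wh p_k\le\alpha)>\alpha$ for every $\alpha\in(0,1)$.
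\item[(b)] If $\rho_n/\sqrt{\log n}\to\infty$, $k\in J$ and $K\le n$, then PROFIT rejects $H_0$ with probability tending to one.
\end{enumerate}
\end{theorem}

The shift comes from mixed third moments, which correlate the error in $\wh\phi_k$ with the score. It resembles the bias caused by estimated weights in the generalized method of moments (Newey and Smith, 2004). It can affect even the first projection: take $\lambda_1=2$ and about $\sqrt n$ further eigenvalues equal to one.

\begin{corollary}\label{c1}
Let $J=\{1,\dots,K\}$, and use the estimators of Theorem \ref{t1} and Proposition \ref{p2}(a). Call a conclusion valid for a spectrum if it holds for every sequence of models with that spectrum that satisfies $H_0$, (A1)--(A3), (A6)(i), (A7) and the conditions in part (a) of Proposition \ref{p2}.
\begin{enumerate}
\item[(a)] For $\lambda_l=l^{-a}$ with $a>1$, (\ref{marg}) is valid if and only if $K\log K=o(\sqrt n)$. The bound (\ref{fwer}) is valid if $K(\log K)^{5/2}=o(\sqrt n)$.
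\item[(b)] For $\lambda_l=e^{-al}$ with $a>0$, (\ref{marg}) is valid if and only if $K=o(\sqrt n)$. The bound (\ref{fwer}) is valid if $K(\log K)^{3/2}=o(\sqrt n)$. If $K\le n$ and $K/\sqrt{n\log n}\to\infty$, the size of PROFIT can tend to one.
\end{enumerate}
\end{corollary}

\subsection{The summed statistic}

For fixed $K$, KPS conjecture that $T^*=\sum_k\LR_k$ converges to the sum of the $K$ marginal limits. Their calibration simulates these limits separately, so the summands are independent. Under (A7), Theorem \ref{t2}(c) and Lemma 3 give instead
\[
T^*\overset{d}{\longrightarrow}\sum_k\Psi_{\I_k^\infty}(Z_k),\qquad Z_k=M(\I_k^\infty)U_k^\infty .
\]
Each $Z_k$ is standard normal, but the $Z_k$ may be correlated. Let $\sigma_*^2$ be the largest eigenvalue of their joint covariance matrix. To account for the correlation, draw independent standard normal multipliers $\varpi_i$, shared by all projections, and put
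\[
T^\#=\sum_kF\Big(\sum_iB_i^\top\wh\Sigma_{k,i}^{-1}B_i,\ \sum_i\varpi_iB_i^\top\wh\Sigma_{k,i}^{-1}R_{k,i}\Big).
\]
This simulates from the sandwich covariance of Liang and Zeger (1986).

\begin{theorem}\label{t4}
Assume the conditions of Theorem \ref{t2}(c), together with (A3) and (A7).
\begin{enumerate}
\item[(a)] The conjectured limit is correct if and only if $\Cov(Z_k,Z_l)=0$ for all $k\ne l$. Otherwise $\sigma_*^2>1$, and the test based on it has limiting size $\alpha^{1/\sigma_*^2+o(1)}$ as $\alpha\to0$.
\item[(b)] For any knots and any fixed number of visits, the conjecture fails in a Gaussian model with $K=2$.
\item[(c)] The test that compares $T^*$ with the conditional upper $\alpha$ quantile of $T^\#$ has limiting size $\alpha$.
\end{enumerate}
\end{theorem}

The condition in (a) holds when $\Cov(e_{k,i},e_{l,i}\mid T_i)=0$ for $k\ne l$, a property related to weak separability (Lynch and Chen, 2018). The simulations of KPS use independent score processes, which explains why they supported the conjecture.

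\section{Conclusion and discussion}

The null distribution of PROFIT needs neither Gaussian errors nor a fixed truncation. For the two standard rates of eigenvalue decay, Corollary \ref{c1} gives the exact range of projections on which it holds under moment conditions.

Several questions remain open. For the familywise error rate our sufficient and necessary conditions differ by a logarithmic factor, which is $(\log n)^2$ under exponential decay. Theorem \ref{t3} does not cover spectra in which a few nearly tied eigenvalues dominate $r_k$. Its errors have nonzero mixed third moments, so a wider range may be available for Gaussian data. Like KPS, we keep the number of knots fixed. We report no numerical study.

\appendix
\section{Assumptions required for theoretical results}

Conditional bounds hold almost surely and uniformly in all indices.

\medskip\noindent\textbf{Sampling design}
\begin{enumerate}
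\item[(A1)] The subjects are independent, and the $m_i$ are nonrandom with $1\le m_i\le C$. Also $\E\|\epsilon_{ij}\|^2<\infty$, $\E(\epsilon_{ij}\mid T_i)=0$ and $n^{-1}\sum_i\E(B_i^\top B_i)\ge c\Id$.
\end{enumerate}
The last condition holds when the visit times have densities bounded away from zero.

\medskip\noindent\textbf{Estimation of the basis}
\begin{enumerate}
\item[(A2)] $\E(e_{l,ij}^6\mid T_i)\le C$ for every eigenpair of $\Xi$ with $\lambda_l>0$. If $K$ is bounded, fourth moments suffice.
\item[(A3)] $A=\sum_{a=1}^d\psi_au_au_a^\top$ with $d=O(n^{1/3})$. The orthonormal vectors $u_a\in\mathbb R^N$ depend only on the visit times, $u_1$ is constant, and $\psi_1=1$. The other $\psi_a\in[0,1]$ may depend on all the data.
\end{enumerate}
Assumption (A3) covers the overall mean, regression splines, and penalized splines with a data-driven penalty.

\medskip\noindent\textbf{Null distribution of the pseudo-likelihood ratio statistics}
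\begin{enumerate}
\item[(A4)] $K\ell^{3/2}=o(\sqrt n)$, and $\E(|e_{k,ij}|^3\mid T_i)\le C$ for $k\in J$.
\item[(A5)] With probability tending to one, (\ref{dir}) holds for a suitable sign of each $\wh\phi_k$. The $D_k$ are nonrandom, bounded and self-adjoint, $\E(\|D_k\epsilon_{ij}\|^3\mid T_i)\le C$, and $v_n=o_p(1/\ell)$.
\item[(A6)] (i) $\|f_{ijj'}\|\le C$, and $c\Id\le V_i(\theta_k)\le C\Id$ for nonrandom $\theta_k$. (ii) $\max_{k\in J}\|\wh\theta_k-\theta_k\|=o_p(1/\ell)$.
\item[(A7)] $\Cov(e_{k,i}\mid T_i)=V_i(\theta_k)$ for $k\in J$.
\end{enumerate}
If $K$ is bounded, the third moments in (A4) and (A5) may be replaced by second moments, provided the $e_{k,ij}^2$ are uniformly integrable.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.

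Bentkus, V. (2005). A Lyapunov-type bound in $\mathbb R^d$. \emph{Theory Probab. Appl.} 49, 311--323.

Berger, M. and Holzmann, H. (2024). Optimal rates for estimating the covariance kernel from synchronously sampled functional data. arXiv:2407.13641.

Chen, K., Delicado, P. and M\"uller, H.-G. (2017). Modelling function-valued stochastic processes, with applications to fertility dynamics. \emph{J. R. Stat. Soc. B} 79, 177--196.

Crainiceanu, C. M. and Ruppert, D. (2004). Likelihood ratio tests in linear mixed models with one variance component. \emph{J. R. Stat. Soc. B} 66, 165--185.

Fremdt, S., Horv\'ath, L., Kokoszka, P. and Steinebach, J. G. (2014). Functional data analysis with increasing number of projections. \emph{J. Multivariate Anal.} 124, 313--332.

Hall, P. and Carroll, R. J. (1989). Variance function estimation in regression: the effect of estimating the mean. \emph{J. R. Stat. Soc. B} 51, 3--14.

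Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to empirical covariance operators. \emph{Adv. Math.} 412, 108808.

Koner, S. and Luo, S. (2023). Projection-based two-sample inference for sparsely observed multivariate functional data. arXiv:2302.05612.

Koner, S., Park, S. Y. and Staicu, A.-M. (2021). PROFIT: Projection-based test in longitudinal functional data. arXiv:2104.11355.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika} 73, 13--22.

Lin, Y. and Lin, Z. (2021). Hypothesis testing for functional linear models via bootstrapping. arXiv:2109.02309.

Lynch, B. and Chen, K. (2018). A test of weak separability for multi-way functional data, with application to brain connectivity studies. \emph{Biometrika} 105, 815--831.

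Newey, W. K. and Smith, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. \emph{Econometrica} 72, 219--255.

Park, S. Y. and Staicu, A.-M. (2015). Longitudinal functional data analysis. \emph{Stat} 4, 212--226.

Patilea, V. and Saidi, M. (2026). Optimal estimation and goodness-of-fit testing of the mean for sparse longitudinal functional data. arXiv:2609.19889.

Staicu, A.-M., Li, Y., Crainiceanu, C. M. and Ruppert, D. (2014). Likelihood ratio tests for dependent data with applications to longitudinal and functional data analysis. \emph{Scand. J. Stat.} 41, 932--949.

Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections. arXiv:1910.08460.
\par}

\newpage
\begin{center}\bf Supplementary material\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

Section S1 contains four lemmas. Sections S2--S5 prove the results in the order in which they were stated. Maxima over $k$ are taken over $J$.

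\section{Auxiliary results}

For vectors $x_i$ in a Hilbert space, independent fair signs $\omega_i$ and $q\ge1$, the Khintchine--Kahane inequality states that $(\E\|\sum\omega_ix_i\|^q)^{1/q}\le C\sqrt q(\sum\|x_i\|^2)^{1/2}$ (Ledoux and Talagrand, 1991, Chapter 4). By symmetrization, independent centered $X_i$ therefore satisfy
\begin{gather}
\E\Big\|\sum X_i\Big\|^{3/2}\le C\sum\E\|X_i\|^{3/2},\label{vbe}\\
\Big(\E\Big\|\sum X_i\Big\|^q\Big)^{2/q}\le Cq\sum(\E\|X_i\|^q)^{2/q}\qquad(q\ge2).\nonumber
\end{gather}
Suppose $x_{k,ij}$ is a function of subject $i$, with conditional mean zero and bounded conditional $q$th moment given $T_i$. The second inequality, applied conditionally on all visit times, gives for each $u_a$ in (A3)
\begin{equation}\label{ua}
\E\max_k\Big\|\sum_{i,j}u_{a,ij}x_{k,ij}\Big\|^2\le CK^{2/q}.
\end{equation}

\begin{lemma}
Let $(X_{k,i})_{k\in J}$ be Hilbert-valued and independent over $i$, with $\E\|X_{k,i}\|^3\le a^3$ and $K\le\sqrt n$. Then $\E\max_kn^{-1}\sum_i\|X_{k,i}\|^2\le Ca^2$. If the variables are centered, then $\E\max_k\|n^{-1/2}\sum_iX_{k,i}\|\le Ca\sqrt\ell$. For bounded $K$ it suffices that $\E\|X_{k,i}\|^2\le a^2$.
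\end{lemma}

\begin{proof}
Apply (\ref{vbe}) to the centered squared norms. The first expectation is then at most $a^2+Cn^{-1}(Kna^3)^{2/3}\le Ca^2$. For the second, symmetrize and apply the Khintchine--Kahane inequality conditionally, with $q=2\ell$. This gives the bound
\[
CK^{1/q}\sqrt q\ \E\max_k\Big(n^{-1}\sum_i\|X_{k,i}\|^2\Big)^{1/2}\le Ca\sqrt\ell .
\]
For bounded $K$, bound the maxima by sums.
\end{proof}

The next lemma is a version of the weighted bounds of Wahl (2019), proved here for completeness. The errors lie almost surely in the closed span of the $\phi_l$, so under $H_0$ we may restrict $\Xi$ and $\wh\Xi$ to that space. Fix $k$. Define $\Lambda\phi_l=(w_{kl}/\lambda_l)^{1/2}\phi_l$, which is a bounded operator with a bounded inverse. Let $\Pi$ project on $\phi_k^\perp$, and let $S\phi_l=\operatorname{sign}(\lambda_k-\lambda_l)\phi_l$. Put
\[
\Delta=\wh\Xi-\Xi,\qquad\delta_k=\|\Lambda\Delta\Lambda\|_{\rm op},\qquad y_k=\Pi\Lambda\Delta\phi_k .
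\]

\begin{lemma}
If $\delta_k\le1/4$, then $|\wh\lambda_k-\lambda_k|\le\delta_kg_k$. Up to sign, $\wh\phi_k=c_k(\phi_k+\Lambda u)$ with $u\perp\phi_k$, where
\[
\|u\|\le2\|y_k\|,\qquad\|u-Sy_k\|\le4\delta_k\|y_k\|,\qquad 0\le1-c_k\le\|\Lambda u\|\le\|u\|/\sqrt{g_k}\le2\delta_k .
\]
\end{lemma}

\begin{proof}
We have $-\delta_k\Lambda^{-2}\le\Delta\le\delta_k\Lambda^{-2}$. Hence the Rayleigh quotient of $\wh\Xi$ is at most $\lambda_k+\delta_kg_k$ on the span of $\{\phi_l:l\ge k\}$, and at least $\lambda_k-\delta_kg_k$ on the span of $\{\phi_l:l\le k\}$. The min-max principle gives the first claim.

Write $\wh\phi_k=c_k\phi_k+\Lambda u'$ with $c_k\ge0$ and $u'\perp\phi_k$. Applying $\Pi\Lambda$ to $(\wh\lambda_k-\Xi-\Delta)\wh\phi_k=0$ gives
\[
(S+S')u'=c_ky_k,\qquad S'=\Pi\{(\wh\lambda_k-\lambda_k)\Lambda^2-\Lambda\Delta\Lambda\}\Pi,\qquad\|S'\|_{\rm op}\le2\delta_k .
\]
On $\phi_k^\perp$ we have $S^2=\Id$. So $(S+S')^{-1}$ exists there, has norm at most $2$, and differs from $S$ by at most $4\delta_k$. Thus $c_k>0$, and $u=u'/c_k$ satisfies the first two bounds. The rest follows from $c_k=(1+\|\Lambda u\|^2)^{-1/2}$, $\|\Lambda\|_{\rm op}=g_k^{-1/2}$ and $\|y_k\|\le\sqrt{g_k}\,\delta_k$.
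\end{proof}

Let $\iota$ be the first coordinate vector of $\mathbb R^{Q+2}$. Part (ii) of the next lemma is the spectral form of Crainiceanu and Ruppert (2004).

\begin{lemma}
Let $\I$ be positive definite.
\begin{enumerate}
\item[(i)] $\LR_k$ is given by (\ref{F}) as stated in Section 2.2. Also $F(\I,U)=F(\I,U+a\I\iota)$ for all $a$, and $F(\I,U)=F(a^2\I,aU)$ and $G_{a^2\I}=G_\I$ for $a\ne0$.
\item[(ii)] $F(\I,U)=\Psi_\I(MU)$ for a matrix $M=M(\I)$ with $M\I M^\top=\Id_{Q+1}$ and $M\I\iota=0$. The function $\Psi_\I$ is even and convex, $z_0^2\le\Psi_\I(z)\le|z|^2$, and $\Psi_\I(tz)\ge t^2\Psi_\I(z)$ for $t\ge1$. For each $\eta>0$, $\Psi_\I(z)\ge(1-\eta)|z|^2-C_{\eta,\I}$.
\item[(iii)] If the eigenvalues of $\I$ and $\I'$ lie in $[c,C]$, then
\[
|F(\I,U)-F(\I',U')|\le C\{|U-U'|(|U|+|U'|)+\|\I-\I'\|(1+|U|^2)\}.
\]
\item[(iv)] For $x_0,\eta>0$ there is $\varepsilon>0$ such that $G_\I(x-\varepsilon)\le(1+\eta)G_\I(x)$ for all $x\ge x_0$ and all $\I$. The functions $G_\I$ are uniformly equicontinuous, and strictly decreasing on $[0,\infty)$.
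\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use $\det H_\lambda=\det(\Id+\lambda Z^{*\top}Z^*)$ and $x^\top H_\lambda^{-1}x=\min_v\{|x-Z^*v|^2+|v|^2/\lambda\}$, and minimize over $\beta$. This gives (\ref{F}). Since $(\I+P/\lambda)\iota=\I\iota$, the shift adds $2aU_1+a^2\I_{11}$ to both quadratic terms in (\ref{F}). Scaling only reparametrizes $\lambda$.

(ii) Write $\I=LL^\top$ with $L$ lower triangular, and let $L_z$ be its lower right $Q\times Q$ block. Then $L^{-1}PL^{-\top}=\operatorname{diag}\{0,0,(L_z^\top L_z)^{-1}\}$, and $L_z^\top L_z$ has eigenvalues $\zeta_q$. The square of the first coordinate of $L^{-1}U$ is $U_1^2/\I_{11}$. Delete that coordinate, and rotate the last $Q$ coordinates to diagonalize $L_z^\top L_z$. This defines $MU$. The properties of $\Psi_\I$ follow from (\ref{Psi}), the last one by fixing a large $\lambda$.

(iii) Uniformly in $\lambda$, the matrix $(\I+P/\lambda)^{-1}$ has norm at most $1/c$. It is Lipschitz in $\I$ by the resolvent identity. The gradient of the log-determinant is $\lambda(\Id+\lambda\I^{zz})^{-1}$, whose norm is also at most $1/c$.

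(iv) Let $\varepsilon\le x_0/4$ and $t^2=x/(x-\varepsilon)$. By (ii), $\Psi_\I(Z)>x-\varepsilon$ implies $\Psi_\I(tZ)>x$. The density of $tZ$ is at most $\exp\{\varepsilon|z|^2/(2x)\}$ times that of $Z$. Splitting at $|z|^2=ax$ gives
\[
G_\I(x-\varepsilon)\le e^{\varepsilon a/2}G_\I(x)+e^{-ax/4}\,\E e^{3|Z|^2/8}.
\]
Now $G_\I(x)\ge\Pr(\chi_1^2>x)\ge ce^{-x}$. Choosing $a$ large and then $\varepsilon$ small proves the inequality. Equicontinuity follows, since $1-G_\I(x_0)\le\Pr(\chi^2_1\le x_0)$. Strict monotonicity holds because $\Psi_\I$ is continuous with range $[0,\infty)$.
\end{proof}

The last lemma controls the estimated weights without any independence between them and the errors.

\begin{lemma}
Assume (A1), (A6)(i) and $K\le\sqrt n$. Let $x_{k,ij}$ be Hilbert-valued functions of subject $i$, with $\E(x_{k,ij}\mid T_i)=0$ and bounded third moments (second moments if $K$ is bounded). Put
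\[
\mathcal S_k(\theta;x)=n^{-1/2}\sum_{i,j,j'}[V_i(\theta)^{-1}]_{jj'}\,b(T_{ij})\otimes x_{k,ij'} .
\]
Then, for some constant $c_0>0$,
\[
\max_k\|\mathcal S_k(\theta_k;x)\|+\max_k\sup_{0<\|v\|\le c_0}\frac{\|\mathcal S_k(\theta_k+v;x)-\mathcal S_k(\theta_k;x)\|}{\|v\|}=O_p(\sqrt\ell).
\]
\end{lemma}

\begin{proof}
With $V=V_i(\theta_k)$ and $\|v\|$ small, $V_i(\theta_k+v)^{-1}=\sum_{p\ge0}V^{-1}\{-V_i(v)V^{-1}\}^p$. Entry $(j,j')$ of the $p$th term equals $\ip{v^{\otimes p}}{t_{k,p,ijj'}}$, where
\[
t_{k,p,ijj'}=(-1)^p\sum_{a_1,b_1,\dots,a_p,b_p}V^{-1}_{ja_1}V^{-1}_{b_1a_2}\cdots V^{-1}_{b_pj'}\ f_{ia_1b_1}\otimes\cdots\otimes f_{ia_pb_p}.
\]
This element of the Hilbert space $\Theta^{\otimes p}$ depends only on $T_i$, and has norm at most $C_1^{p+1}$ for some $C_1\geq 1$. So the $p$th term of $\mathcal S_k(\theta_k+v;x)$ has norm at most $\|v\|^p\|\mathcal T_{k,p}\|$, where
\[
\mathcal T_{k,p}=n^{-1/2}\sum_{i,j,j'}t_{k,p,ijj'}\otimes b(T_{ij})\otimes x_{k,ij'} .
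\]
By Lemma 1, $\E\max_k\|\mathcal T_{k,p}\|\le CC_1^{p+1}\sqrt\ell$. Take $c_0\le1/(2C_1)$ and sum over $p$.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Proposition \ref{p1}}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $K\le r_J$, (A4) holds. Let $D_k=r_k^{-1/2}\Lambda$, with $\Lambda$ the operator of Lemma 2 for the index $k$, and put $x_{k,ij}=D_k\epsilon_{ij}$. Then $\|x_{k,ij}\|^2=\sum_l(w_{kl}/r_k)e_{l,ij}^2$ is a convex combination. By (A2) and Jensen's inequality, $\E(\|x_{k,ij}\|^6\mid T_i)\le C$.

Under $H_0$ we have $\widetilde Y=(\Id-A)\epsilon$. Hence $\Delta=\Delta^0-\Delta^1$, where
\[
\Delta^0=\frac1N\sum_{i,j}\epsilon_{ij}\otimes\epsilon_{ij}-\Xi,\qquad
\Delta^1=\frac1N\sum_{a=1}^d(2\psi_a-\psi_a^2)\,\gamma_a\otimes\gamma_a,\qquad\gamma_a=\sum_{i,j}u_{a,ij}\epsilon_{ij}.
\]
The quantities $D_k\Delta^0D_k$ and $\lambda_k^{-1/2}D_k\Delta^0\phi_k$ are centered averages of $x_{k,ij}\otimes x_{k,ij}$ and $e_{k,ij}x_{k,ij}$. These summands have bounded third moments, using the Hilbert--Schmidt norm for operators. By Lemma 1 both averages are $O_p(\sqrt{\ell/n})$, uniformly in $k$.

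The same two quantities with $\Delta^1$ in place of $\Delta^0$ have norm at most
\begin{equation}\label{mean}
N^{-1}\sum_a\{\|D_k\gamma_a\|^2+\ip{\gamma_a}{\phi_k}^2/\lambda_k\}=O_p(dK^{1/3}/n)=O_p(n^{-1/2}),
\end{equation}
uniformly in $k$, by (\ref{ua}) with $q=6$. For bounded $K$, fourth moments suffice in both steps. Therefore
\[
\max_k\delta_k/r_k+\max_k\|y_k\|/\sqrt{r_k\lambda_k}=O_p(\sqrt{\ell/n}).
\]
In particular $\max_k\delta_k=o_p(1)$. By Lemma 2, (\ref{dir}) then holds with probability tending to one, with
\[
\wh v_k=\sqrt{r_k/\lambda_k}\,\{(c_k-1)\sqrt{g_k}\,\phi_k+c_ku\},\qquad\|\wh v_k\|\le4\sqrt{r_k/\lambda_k}\,\|y_k\| .
\]
So $v_n=O_p(r_J\sqrt{\ell/n})=o_p(1/\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Expand the products of residuals. The term quadratic in $\wh\mu-\mu$ is at most $C\alpha_n^2$. Order the visit times and sum by parts. Each cross term is then at most
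\[
\beta_n\max_{r,t}\Big|\sum_i\pi_i\sum_j\epsilon_{ij}(s_r)1(T_{ij}\le t)\Big| .
\]
Given the times, this is a maximum of at most $NR$ sums of independent centered variables.

Set a subject's errors to zero if their maximum modulus exceeds $\sqrt{n/\log n}$. The probability that any subject is affected is at most $Cn(\log n/n)^{p/2}$, which is summable. The conditional means of the sums change by at most $C(\log n/n)^{(p-1)/2}$. The truncated summands are bounded by $C(n\log n)^{-1/2}$ and have total variance at most $C/n$. Bernstein's inequality, a union bound and the Borel--Cantelli lemma show that the maximum is $O(\sqrt{\log n/n})$ almost surely.
\end{proof}

\section{Proofs of Theorem \ref{t2} and Proposition \ref{p2}}

\begin{proof}[Proof of Theorem \ref{t2}]
\textbf{Step 1: the approximation.} Under $H_0$, the term $\ip{\mu}{\wh\phi_k}$ is the same at all visits. Lemma 3(i) and (A5) give $\LR_k=F(\wh\I_k,\wh U_k)$ with probability tending to one, where
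\[
\wh\I_k=\frac1n\sum_iB_i^\top V_i(\wh\theta_k)^{-1}B_i,\qquad\wh U_k=\mathcal S_k(\wh\theta_k;e)+\mathcal S_k(\wh\theta_k;D_k\epsilon)\,\wh v_k .
\]
Also $U_k=\mathcal S_k(\theta_k;e)$. By Lemma 4, (A5) and (A6),
\[
\max_k|U_k|=O_p(\sqrt\ell),\qquad\max_k|\wh U_k-U_k|=o_p(\ell^{-1/2}).
\]
By Lemma 1 and (A6), $\max_k\|\wh\I_k-\I_k\|=O_p(\sqrt{\ell/n})+o_p(1/\ell)=o_p(1/\ell)$. The eigenvalues of $\I_k$ lie in $[c,C]$, so Lemma 3(iii) proves (a). Part (c) follows from Lindeberg's theorem and the continuity of $F$.

\textbf{Step 2: the marginal laws.} Under (A7), $\Cov(U_k)=\I_k$. We use the following bound of Bentkus (2005). If $X_i\in\mathbb R^p$ are independent and centered, and their sum has identity covariance, then
\[
\Big|\Pr\Big(\sum X_i\in\mathcal C\Big)-\Pr(Z\in\mathcal C)\Big|\le Cp^{1/4}\sum\E|X_i|^3
\]
for every convex set $\mathcal C$. Apply it to $M(\I_k)U_k$, and write $F_k=F(\I_k,U_k)$. Since $\Psi_{\I_k}$ is convex,
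\begin{equation}\label{be}
\max_k\sup_x|\Pr(F_k\ge x)-G_{\I_k}(x)|=O(n^{-1/2})=o(1/K).
\end{equation}
If $K$ is bounded and only second moments are assumed, the left side is still $o(1)$. To see this, apply Lindeberg's theorem along subsequences on which $\I_k$ converges. Now (a), (\ref{be}) and the equicontinuity in Lemma 3(iv) give (\ref{marg}).

\textbf{Step 3: the familywise error rate.} Fix $\eta>0$, and let $x_0$ be the upper $\alpha$ quantile of $\chi^2_1$. By Lemma 3(iv), choose $\varepsilon$ with $G_\I(x-2\varepsilon)\le(1+\eta)G_\I(x)$ for all $x\ge x_0$ and all $\I$.

If $Z'$ is standard normal in $\mathbb R^{Q+2}$, then $F(\I,\I^{1/2}Z')$ has survival function $G_\I$. The matrix square root is Lipschitz on matrices with eigenvalues in $[c,C]$. So Lemma 3(iii) gives, for all $x$,
\begin{equation}\label{couple}
G_\I(x)\le G_{\I'}(x-\varepsilon)+\Pr\{C\|\I-\I'\|(1+|Z'|^2)>\varepsilon\}.
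\end{equation}
For a small enough constant $\delta>0$, the last term is at most $\eta\alpha/K$ whenever $\|\I-\I'\|\le\delta/\ell$.

Define $\wh x_k$ by $G_{\wh\I_k}(\wh x_k)=\alpha/K$, so that $\wh x_k\ge x_0$. With probability tending to one, $|\LR_k-F_k|\le\varepsilon$ and $\|\wh\I_k-\I_k\|\le\delta/\ell$ for all $k$. On that event, $\wh p_k\le\alpha/K$ implies
\[
G_{\I_k}(F_k)\le G_{\I_k}(\wh x_k-\varepsilon)\le G_{\wh\I_k}(\wh x_k-2\varepsilon)+\eta\alpha/K\le(1+2\eta)\alpha/K .
\]
By (\ref{be}), the event $G_{\I_k}(F_k)\le(1+2\eta)\alpha/K$ has probability at most $(1+2\eta)\alpha/K+o(1/K)$, uniformly in $k$. Sum over $k$ and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $\wh{\mathcal G}$ be the sample version of $\mathcal G$, so that $\|\wh{\mathcal G}-\mathcal G\|=O_p(n^{-1/2})$. The normal equations give
\[
\wh\theta_k-\theta_k=(\wh{\mathcal G}+\tau_n)^{-1}(\eta_k-\tau_n\theta_k),\qquad
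\eta_k=\frac1n\sum_{i,j,j'}f_{ijj'}\Big(\frac{R_{k,ij}R_{k,ij'}}{\lambda_k}-\ip{\theta_k}{f_{ijj'}}\Big).
\]
We have $R_k/\sqrt{\lambda_k}-e_k=-Ae_k+(\Id-A)(\ip{D_k\epsilon_{ij}}{\wh v_k})_{i,j}$. By (\ref{ua}) with $q=3$ and Lemma 1,
\begin{equation}\label{res}
\max_kn^{-1}|R_k/\sqrt{\lambda_k}-e_k|^2=O_p(dK^{2/3}/n+v_n^2)=O_p(n^{-1/3}+v_n^2).
\end{equation}
Also $\max_kn^{-1}|e_k|^2=O_p(1)$. By the Cauchy--Schwarz inequality, replacing $R_k/\sqrt{\lambda_k}$ by $e_k$ changes $\eta_k$ by $O_p(n^{-1/6}+v_n)$, uniformly in $k$. By (A7), the resulting summands are centered, and they have bounded moments of order $3/2$. Hence (\ref{vbe}) and (A4) give
\[
\max_k\|\eta_k\|=O_p\{n^{-1/6}+v_n+(K^2/n)^{1/3}\}=o_p(1/\ell).
\]
This proves (a). In case (b), $\|(\wh{\mathcal G}+\tau_n)^{-1}\eta_k\|\le\|\eta_k\|/\tau_n=o_p(1)$. The resolvent identity gives
\[
\tau_n(\wh{\mathcal G}+\tau_n)^{-1}\theta_k=\tau_n(\mathcal G+\tau_n)^{-1}\theta_k+O_p(n^{-1/2}/\tau_n).
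\]
The contractions $\tau_n(\mathcal G+\tau_n)^{-1}$ tend to zero pointwise on the closure of the range of $\mathcal G$, and hence uniformly on its compact subsets.
\end{proof}

\section{Proofs of Theorem \ref{t3} and Corollary \ref{c1}}

\begin{proof}[Proof of Theorem \ref{t3}]
Index the $N$ independent visits by $i$, and write $r=r_k$, $w_l=w_{kl}$ and $b_i=b(T_i)$. Since $w^*\ge1$, the hypotheses imply $r=o(n^{2/3})$ and $w^*=o(r)$.

\textbf{Step 1: $\delta_k=o_p(1)$.} Let $x=\Lambda\epsilon$ and $X=x\otimes x-\E(x\otimes x)$. Then $\|x\|^2\le2r$ and $\E(x\otimes x)=\operatorname{diag}(w_l)$. Consequently $\tr X^4\le(3r)^4$ and $0\le\E X^2\le2r\operatorname{diag}(w_l)$. Expand the fourth power of $\Lambda\Delta^0\Lambda=N^{-1}\sum_iX_i$, and use $|\tr(X_1X_2X_1X_2)|\le\tr(X_1^2X_2^2)$. This gives
\[
\E\tr(\Lambda\Delta^0\Lambda)^4\le\frac{\E\tr X^4}{N^3}+\frac{3\tr\{(\E X^2)^2\}}{N^2}\le\frac{81r^4}{N^3}+\frac{12r^3w^*}{N^2}\to0 .
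\]
By (\ref{mean}) with $K=1$, $\|\Lambda\Delta^1\Lambda\|_{\rm op}=O_p(rd/n)=o_p(1)$. Thus $\delta_k=o_p(1)$. Lemma 2 gives both consistency claims, and $c_k\to1$ in probability.

\textbf{Step 2: expansion of the score.} By Lemmas 2 and 3(i), $\LR_k=F(N^{-1}\sum_ib_ib_i^\top,\wh U)$, where
\[
\wh U=c_k(\lambda_k/\wh\lambda_k)^{1/2}\{\Gamma_k+\lambda_k^{-1/2}\Gamma u\},\quad
\Gamma_l=N^{-1/2}\sum_ib_ie_{l,i},\quad\Gamma=N^{-1/2}\sum_ib_i\otimes\Lambda\epsilon_i .
\]
Here $\E\|\Gamma\|^2\le Cr$. Put $h_l=N^{-1/2}\sum_ie_{k,i}e_{l,i}$ and
\[
y^0=\Pi\Lambda\Delta^0\phi_k=\sqrt{\lambda_k/N}\sum_{l\ne k}\sqrt{w_l}\,h_l\phi_l .
\]
Then $\E\|y^0\|^2\le\lambda_kr/N$, and $\|y_k-y^0\|=O_p(\sqrt{r\lambda_k}\,d/n)$ by (\ref{mean}). Lemma 2 gives $\|u-Sy^0\|=o_p(\sqrt{\lambda_kr/N})$. Therefore
\[
\lambda_k^{-1/2}\Gamma u=N^{-1/2}\sum_{l\ne k}s_lw_l\Gamma_lh_l+o_p(\rho_n).
\]

\textbf{Step 3: the bias.} Condition on all $(T_i,\omega_{k,i})$. The products $\Gamma_lh_l$, $l\neq k$, are then independent, and Khintchine's inequality bounds their second moments. Their conditional means are
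\[
\frac1N\sum_ib_i\omega_{k,i}+\frac{s_l}N\sum_ib_ih(T_i)=s_l\nu+O_p(N^{-1/2}),
\]
uniformly in $l$. Since $\sum_lw_l^2\le rw^*$,
\[
\sum_{l\ne k}s_lw_l\Gamma_lh_l=(r-w_k)\nu+O_p(rN^{-1/2}+\sqrt{rw^*})=r\{\nu+o_p(1)\}.
\]
We conclude that $\wh U=\Gamma_k+\rho_n\nu+o_p(\rho_n)$, where $\Gamma_k$ converges in distribution to $N(0,\I_0)$.

\textbf{Step 4: the size.} The limit in (a) now follows. The first two coordinates of $\nu$ are $0$ and $1/4$, so the $z_0$ coordinate of $M(\I_0)\nu$ is $\sqrt{12}/4\ne0$. For $x>0$ the set $\{\Psi_{\I_0}\le x\}$ is bounded, convex and symmetric, with nonempty interior. Anderson's (1955) theorem states that the standard normal measure of a symmetric convex set does not increase as the set is shifted along a ray. So $\Pr\{\Psi_{\I_0}(Z+\rho M(\I_0)\nu)\le x\}$ is nonincreasing in $\rho\ge0$. It is also real analytic and nonconstant, hence strictly decreasing. By (\ref{couple}) the estimated critical value converges to that of $G_{\I_0}$. This proves (a).

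In case (b), $\Psi_\I(z)\ge z_0^2$ gives $\LR_k\ge\{3/4+o_p(1)\}\rho_n^2$. Since $G_\I(x)\le\Pr(\chi^2_{Q+1}>x)\le Ce^{-x/4}$, we have $\Pr(\wh p_k\le\alpha/n)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For $\lambda_l=l^{-a}$, the weight $w_{kl}$ is of order $1$ for $l<k/2$, of order $k/(1+|l-k|)$ for $k/2\le l\le2k$, and of order $(k/l)^a$ for $l>2k$. So $r_k\asymp k\log(ek)$ and $w^*\asymp k$. For $\lambda_l=e^{-al}$ we have $w_{kl}\asymp\min\{1,e^{-a(l-k)}\}$, so $r_k\asymp k$ and $w^*\asymp1$.

For sufficiency, combine Theorem \ref{t1}, Proposition \ref{p2}(a) and Theorem \ref{t2}(b). Use all of $J$ for (\ref{fwer}). For (\ref{marg}), use the single index that attains the maximum.

If the stated condition for (\ref{marg}) fails, then along a subsequence we can choose $k\le K$ with $\rho_n\to\rho\in(0,\infty)$. Here $w^*=o(r_k)$, so Theorem \ref{t3}(a) applies and contradicts (\ref{marg}). For the last claim, apply Theorem \ref{t3}(b) with $k=\min(K,\lfloor n^{3/5}\rfloor)$.
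\end{proof}

\section{Proof of Theorem \ref{t4}}

\begin{proof}
Let $\mathbf Z=(Z_k)_k$ and $T^\infty=\sum_k\Psi_{\I_k^\infty}(Z_k)$. Write $\mathbf Z$ as a linear image of a standard normal vector. By Lemma 3(ii), $T^\infty$ is strictly increasing along almost every ray of that vector. Its law is therefore continuous.

\textbf{Part (a).} If the cross-covariances vanish, the $Z_k$ are independent and the conjecture holds. Otherwise $\Cov(\mathbf Z)$ has unit diagonal and is not the identity, so $\sigma_*^2>1$. Lemma 3(ii) gives $(1-\eta)|\mathbf Z|^2-C_\eta\le T^\infty\le|\mathbf Z|^2$ for every $\eta>0$. Also $|\mathbf Z|^2$ lies stochastically between $\sigma_*^2\chi^2_1$ and $\sigma_*^2\chi^2_{K(Q+1)}$. Hence
\[
x^{-1}\log\Pr(T^\infty>x)\to-1/(2\sigma_*^2)\qquad(x\to\infty).
\]
For the conjectured law the same limit is $-1/2$. So the two laws differ, and the conjectured critical value is $\{2+o(1)\}\log(1/\alpha)$. Substituting it gives the stated size.

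\textbf{Part (b).} Take $m$ independent uniform visit times per subject, and smooth orthonormal $\phi_1,\phi_2$. With independent standard normal $a_i,a_i',z_{ij},z_{ij}'$, let
\[
\epsilon_{ij}=2(\tau a_i+z_{ij})\phi_1+\{\tau(a_i\cos\pi T_{ij}+a_i'\sin\pi T_{ij})+z_{ij}'\}\phi_2 .
\]
This is a smooth subject process plus a visit-specific curve, as in the model of KPS. Since $\int_0^1\cos\pi t\,dt=0$, the marginal covariance has eigenfunctions $\phi_1,\phi_2$, with eigenvalues $4(1+\tau^2)$ and $1+\tau^2$. The covariance model spanned by $1(j=j')$, $1$ and $\cos\pi(t-t')$ is correct, and it reduces to the scalar model when $m=1$. Theorem \ref{t1} and Proposition \ref{p2}(a) thus supply the assumptions.

We have $\Cov(e_{1,ij},e_{2,ij'}\mid T_i)=\tau^2\cos(\pi T_{ij'})/(1+\tau^2)$. The rows of $M(\I_k)$ span $\{y:y^\top\I_k\iota=0\}$. For $k=1,2$ choose $y_k$ in this space with $y_1^\top b(t)=t-\text{const}$ and $y_2^\top b(t)=(t-\kappa_1)_+-\text{const}$. As $\tau\to0$, $V_i(\theta_k)\to\Id$, and the two constants tend to the means of $T$ and $(T-\kappa_1)_+$ for uniform $T$. The terms with $j\ne j'$ vanish in the limit, which gives
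\[
\tau^{-2}\Cov(y_1^\top U_1,y_2^\top U_2)\to-m\Cov\{h_0(T),(T-\kappa_1)_+\},\qquad h_0(t)=(\tfrac12-t)\cos\pi t .
\]
The function $h_0$ is symmetric about $\frac12$ and strictly increasing in $|t-\frac12|$. By symmetry we may replace $(t-\kappa_1)_+$ by $\{(t-\kappa_1)_++(1-t-\kappa_1)_+\}/2$. This function is convex, symmetric and nonconstant, hence nondecreasing in $|t-\frac12|$. Its covariance with $h_0(T)$ is therefore positive. Thus $\Cov(Z_1,Z_2)\ne0$ for all small $\tau>0$, and (a) applies.

\textbf{Part (c).} By Lemma 3(i), $T^\#=\sum_kF(\wh\I_k,U_k^\#)$, where
\[
U_k^\#=n^{-1/2}\sum_i\varpi_iB_i^\top V_i(\wh\theta_k)^{-1}R_{k,i}/\sqrt{\lambda_k}.
\]
Given the data, $(U_k^\#)_k$ is centered and Gaussian. For bounded $K$, (\ref{res}) needs only second moments. Together with (A6) and the weak law for uniformly integrable arrays, it shows that the conditional covariance tends to $\Omega$ in probability. So the conditional law of $T^\#$ converges weakly, in probability, to the law of $T^\infty$. That law is continuous and is also the limit law of $T^*$, which proves (c).
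\end{proof}

\end{document}
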